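\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cores}{cor}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\XX}{\mathfrak{X}^p}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{notation}[thm]{Notation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{The motivic dichotomy for arbitrary semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Clercq classified the upper $p$-motives of generalized Severi-Brauer varieties and deduced a dichotomy between the motives of two projective linear groups. We replace one of the two groups by an arbitrary semisimple group, and determine all the groups in which an upper motive of a given division algebra $D$ occurs. The essential case is $p=2$. The dichotomy survives unless $D$ has exponent $2$ or degree $4$, where exactly one further alternative appears. We then extend the classification to orthogonal, symplectic and unitary groups of large index, for which we reduce it to the Brauer group and to quadratic forms. Counterexamples show that our bounds on the index are optimal. For $p\leq 3$ the characteristic is assumed to be different from $p$.
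\end{abstract}

\maketitle

Let $D$ be a central division algebra of degree $p^n$, and for $0\leq k<n$ let $M_{k,D}$ be the upper motive modulo $p$ of the variety of right ideals of reduced dimension $p^k$ in $D$. Extending a theorem of Amitsur \cite{Am}, De Clercq proved in \cite{DC1,DC2} that these motives are classified by $k$ and by the subgroup which $D$ generates in the Brauer group. Hence two projective linear groups share either all their indecomposable motives or only the Tate motives. In this paper we compare $M_{k,D}$ with the motives of \emph{every} semisimple group $G$, simple or not, of inner or of outer type.

Theorem \ref{main} lists the groups in which $M_{k,D}$ occurs. If $\deg D\neq 2,4$, then over a $p$-special closure the anisotropic kernel of $G$ must have a factor $\PGL_1(D')$, with $D'$ generating the same subgroup as $D$, or else $k=0$ and it has a symplectic factor over $D$. In degree $4$ spinor groups also contribute, and in degree $2$ so do unitary groups and groups of type $E_7$. Theorem \ref{dicho} draws from this the exact form of the motivic dichotomy for an arbitrary $G$.

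We then carry De Clercq's classification over to the other classical groups, at the prime $2$. By theorem \ref{classical}, when the index is large the upper motive of a single flag variety determines the kind of the group, among all anisotropic absolutely simple groups, and the subgroup generated by its algebra. Two such motives are isomorphic if and only if some Brauer invariants agree and two orthogonal Grassmannians are stably birational. The closest earlier results we know of \cite{DG,DQZ,BDQ} compare groups with the same Dynkin diagram, and start from isomorphisms between the whole motives of flag varieties. We do not classify all upper $2$-motives: small indexes are left aside, as is the stable birational classification of orthogonal Grassmannians, which includes that of quadrics.

As in \cite{DC2}, we use Karpenko's upper motives and the index reduction formulas of \cite{MPW}. We also rely on the isotropy theorems of \cite{Kiso,KZ,GPS}, and on the idea of following Tate summands along field extensions, which comes from \cite{Vi,DQ}. The first two sections recall this material. The third is geometric, the fourth translates it into motives, and the fifth treats classical groups.

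\section{Context}

Throughout, $p$ is a prime, $v$ is the $p$-adic valuation, and $F$ is a field whose characteristic is not $p$ if $p\leq 3$. A field is \emph{$p$-special} if its finite extensions have $p$-power degree. We write $F\gen{X}$ for a $p$-special closure of the function field $F(X)$ (see \cite[\S101.B]{EKM}). If $F$ is $p$-special and $X$ is geometrically integral, the absolute Galois group of $F\gen{X}$ maps onto that of $F$.

\textbf{Brauer classes.} The classes of central simple algebras $A,D,\dots$ are denoted by $a,d,\dots$, and we set $\ell(b)=v(\ind b)$. The function $\ell$ is subadditive, and $\ell(xb)=\ell(b)$ for $x$ prime to $p$. For $K/F$ finite separable, $b\in\Br(F)$ and $b'\in\Br(K)$ we have
$$\ell(b)\leq v([K:F])+\ell(b_K),\qquad \ell(\cores_{K/F}b')\leq [K:F]\,\ell(b').$$
The variety of right ideals of reduced dimension $i$ in $A$ is $X(i;A)$, and $\SB(A)=X(1;A)$.

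\textbf{Homogeneous varieties.} Semisimple groups are considered up to central isogeny, and Dynkin diagrams are numbered as in Bourbaki. A \emph{$G$-homogeneous variety} is a variety $X_\Theta$ of parabolic subgroups of $G$. Here $\Theta$ is a set of vertices stable under the $*$-action, and the Levi subgroups correspond to the complement of $\Theta$. The variety $X_\Theta$ has a rational point if and only if $\Theta$ is distinguished in the Tits index \cite{Ti1}. We call a variety \emph{isotropic} if it has a $0$-cycle of degree prime to $p$.

\begin{notation}
For homogeneous varieties $X$ and $Y$ we write $X\succ Y$ if $Y$ has a point over $F\gen{X}$, that is, over every $p$-special extension where $X$ has one. If also $Y\succ X$, we write $X\approx Y$ and call $X$ and $Y$ equivalent.
\end{notation}

Equivalence can be tested over a $p$-special closure of $F$. A group and its anisotropic kernel have the same homogeneous varieties up to equivalence. If $X\approx Y$, then $\ell(b_{K(X)})=\ell(b_{K(Y)})$ for all $K/F$ and $b\in\Br(K)$.

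A weight $\lambda$ has a field of definition $F_\lambda$ for the $*$-action, and a Tits class $\beta(\lambda)\in\Br(F_\lambda)$ \cite{Ti2}. The map $\beta$ is additive, vanishes on roots, and commutes with restriction and corestriction. The class of a fundamental weight $\omega_i$ may be computed in the semisimple part of any Levi subgroup defined over $F$ whose diagram contains $i$. We denote by $T(G)$ the group of the classes $\beta(\lambda)$ with $F_\lambda=F$.

\textbf{Classical groups.} We call $\SL_1(A)$ \emph{linear}. The group attached to an algebra with involution $(A,\sigma)$ is \emph{orthogonal}, \emph{symplectic} or \emph{unitary} according to $\sigma$; in the last case the center of $A$ is a quadratic field extension $K/F$. These are the four \emph{kinds}. The Witt index $w(\sigma)$ is the largest reduced dimension of an isotropic right ideal, and is a multiple of $\ind A$. The homogeneous varieties of $(A,\sigma)$ are the varieties of flags of isotropic ideals of reduced dimensions $m_1<\dots<m_t=m$. We write $X_m$ when $t=1$, and $X_0$ is a point.

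Let $\sigma$ be orthogonal of degree $2r$, and let $F_\sigma$ be its discriminant extension, so that $F_\sigma=F$ for inner type. Over $F_\sigma$ the Clifford algebra has two components, whose classes $c_\pm$ are conjugate if $F_\sigma\neq F$. Likewise $X_r$ has two components $X_r^\pm$, and $X_r^\pm$ splits $c_\pm$. If $r$ is even, then $2c_\pm=0$ and $c_++c_-=a$. If $r$ is odd, then $c_-=-c_+$ and $2c_+=a$ \cite[9.12]{KMRT}. A homogeneous variety with $m=r$ exists only if $F_\sigma=F$, and involves one of the two components.

\textbf{Index reduction.} Call $\lambda$ \emph{$X$-dominant} if it is dominant for the Levi subgroup of $X$, and let $n_\lambda$ be the dimension of the corresponding Weyl module of this Levi subgroup.

\begin{fact}[\cite{MPW,MT}]\label{mpw}
For $X=X_\Theta$ and $b\in\Br(F)$,
$$\ell(b_{F(X)})=\min_{\lambda\ X\text{-dominant}}\big\{v([F_\lambda:F])+v(n_\lambda)+\ell(b_{F_\lambda}-\beta(\lambda))\big\}.$$
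The kernel $\Br(F(X)/F)$ is generated by the classes $\beta(\sum_{i\in O}\omega_i)$, where $O$ runs over the orbits in $\Theta$. In particular it lies in $T(G)$.
\end{fact}

We need the following special cases of the formula. In all but the first, $p=2$.
\begin{enumerate}
\item[(R1)] For $Y=X(p^k;D)$, \ $\ell(b_{F(Y)})=\min_{x\in\mathbb{Z}}\{\max(k-v(x),0)+\ell(b-xd)\}$.
\item[(R2)] Let $q$ be a quadratic form of dimension $2m+2s+1$, or of dimension $2m+2s+2$ and trivial discriminant, with $s\geq 0$. Its Clifford invariant $c$ satisfies $\ell(c_{F(X_m)})=\min\{\ell(c),s\}$.
\item[(R3)] For $\sigma$ symplectic, $\ell(a_{F(X_m)})=\min\{\ell(a),v(m)\}$. In type $E_7$, the class $c=\beta(\omega_7)$ satisfies $\ell(c_{F(X_{\{1\}})})=\min\{\ell(c),2\}$.
\item[(R4)] For $\sigma$ orthogonal of degree $2r$, with $r$ and $m$ even and $0<m<r$,
$$\ell(b_{F(X_m)})\geq\min\{\ell(b),\ v(\gcd(m,2r))+\ell(b-a),\ r-m-1\}.$$
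\item[(R5)] For $\sigma$ orthogonal of degree $2r$, with $r$ even and $F_\sigma=F$,
$$\ell(a_{F(X_r^\pm)})=\min\{\ell(a),\ell(c_\mp),v(r)\}.$$
\end{enumerate}

\textbf{Isotropy.} Let $S_A$ be $\SB(A)$, $X(2;A)$ or $R_{K/F}\SB(A)$ according as $\sigma$ is orthogonal, symplectic or unitary. Over $F(S_A)$ the Witt index of $\sigma$ is governed by a quadratic form $q_\sigma$. This is the adjoint form in the first case, and the trace form of the adjoint hermitian form in the other two. With Springer's theorem, the theorems of Karpenko, Tignol and Karpenko--Zhykhovich read as follows.

\begin{fact}[\cite{Kiso,KZ}]\label{iso}
If $p=2$ and $F$ is $2$-special, then $\sigma$ has the same Witt index over $F$ and over $F\gen{S_A}$.
\end{fact}

\begin{fact}[{\cite[\S\S8--10]{GPS}}]\label{e6}
If $p=3$ and $F$ is $3$-special, an anisotropic group of type $E_6$ with Tits algebra $A$ remains anisotropic over $F\gen{\SB(A)}$.
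\end{fact}

\section{Upper motives}

We work with Chow motives with coefficients in $\FF_p$, and denote the Tate motives by $\FF_p[i]$. Motives of homogeneous varieties satisfy the Krull-Schmidt principle \cite{CM}. The \emph{upper motive} $U(X)$ is the indecomposable summand of $M(X)$ which contains $\FF_p[0]$ over an algebraic closure. For any extension $L/F$, the motive $U(X_L)$ is a summand of $U(X)_L$. We put $M_{k,D}=U(X(p^k;D))$, and this notation always implies that $D$ is a division algebra of $p$-power degree greater than $p^k$.

\begin{fact}[Karpenko \cite{Kup,Kout}]\label{upper}
Let $X$ and $Y$ be homogeneous varieties, $X$ being $G$-homogeneous.
\begin{enumerate}
\item[(i)] $U(X)\simeq U(Y)$ if and only if $X\approx Y$.
\item[(ii)] If $F$ is $p$-special, each indecomposable summand of $M(X)$ is a shift of the upper motive of a $G_L$-homogeneous variety, viewed over $F$, for some finite separable $L/F$.
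\item[(iii)] A smooth projective variety whose motive has a Tate summand is isotropic.
\item[(iv)] Over any field where $X(p^k;D)$ has a point, $M_{k,D}$ has the Tate summand of shift $\dim X(p^k;D)=p^k(\deg D-p^k)$.
\end{enumerate}
\end{fact}

\begin{lem}\label{summand}
Let $F$ be $p$-special and let $M$ be an indecomposable summand of the motive of a $G$-homogeneous variety. If $M$ acquires a Tate summand over a regular extension $\Omega/F$, then $M$ is a shift of $U(W)$ for some $G$-homogeneous variety $W$ isotropic over $\Omega$.
\end{lem}

\begin{proof}
Take $L$ and the $L$-variety $W$ given by (ii). By (iii), $W_\Omega$ is isotropic as an $\Omega$-variety. Since $L\otimes_F\Omega$ is a field of $p$-power degree over $\Omega$, we get $L=F$.
\end{proof}

Let $F$ be $p$-special and suppose that $X$ has a rational point. In the decomposition of $M(X)$ attached in \cite{CGM,Bro} to a minimal parabolic subgroup, each relative Bruhat cell gives a Tate motive. The other terms come from varieties without rational points, so they have no Tate summand. This yields the next statement.

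\begin{fact}\label{tate}
Over a $p$-special field, the shifts of the Tate summands of $M(X_\Theta)$ are the dimensions of the relative Bruhat cells of $X_\Theta$. In particular they are sums of multiplicities of relative roots. If $\Theta$ is a single distinguished orbit, every non-zero shift is at least the multiplicity of the corresponding simple relative root.
\end{fact}

\begin{fact}[\cite{Vi,Kwitt}]\label{quadric}
Let $p=2$ and let $\varphi$ be an anisotropic quadratic form of dimension at least $3$, with first Witt index $i$. Over any field where $\varphi$ is isotropic, the upper motive of its quadric has the summand $\FF_2[\dim\varphi-i-1]$. Moreover $i\leq 2^{v(\dim\varphi-i)}$.
\end{fact}

\section{Varieties equivalent to a generalized Severi-Brauer variety}

In this section $F$ is $p$-special, $D$ is a division algebra of degree $p^n$, and $Y=X(p^k;D)$ with $0\leq k<n$.

\begin{thm}\label{geom}
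A semisimple group has a homogeneous variety equivalent to $Y$ if and only if its anisotropic kernel has an absolutely simple factor $H$ satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] $H=\SL_1(D')$ with $\gen{d'}=\gen{d}$.
\item[(b)] $p=2$, $k=0$ and $H=\Sp(A,\sigma)$ with $a=d$.
\item[(c)] $\deg D=4$ and $H=\Spin(A,\sigma)$ is of inner type, with $\deg A\geq 7$ and $a=2d$. A component of the even Clifford algebra has class $d$, and the anisotropic part of the quadratic form adjoint to $\sigma_{F(Y)}$ has dimension at most $2k+2$.
\item[(d)] $\deg D=2$ and $H$ has type ${}^2\!A_{2r-1}$, $B_r$, ${}^1\!D_r$, or $E_r$ with $r=7$. Moreover $\beta(\omega_r)=d$ and $Y\succ X_{\{r\}}$, for one of the two numberings in type $D$.
\end{enumerate}
\end{thm}

\textbf{Reduction to one simple factor.} The first step of the proof is valid in every characteristic.

\begin{prop}\label{factor}
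Let $X$ be a $G$-homogeneous variety with $X\approx Y$. Then $G$ has an absolutely simple factor $H$ such that $d\in T(H)$ and the factor of $X$ corresponding to $H$ is equivalent to $Y$.
\end{prop}

\begin{proof}
Let $\mu$ be an $X$-dominant weight defined over a finite separable extension $K/F$. Fact \ref{mpw} gives $\ell(\beta(\mu)_{K(X)})\leq v(n_\mu)$. Since $X\approx Y$, (R1) provides an integer $x$ with
$$\max(k-v(x),0)+\ell(\beta(\mu)-xd_K)\leq v(n_\mu).\eqno(*)$$
By (R1) we also have $\ell(d_{F(X)})=k$, so that some $\lambda$ satisfies
$$k=v([F_\lambda:F])+v(n_\lambda)+\ell(d_{F_\lambda}-\beta(\lambda)).$$
Choose $x$ as in $(*)$ for $\lambda$. Then
$$\ell((1-x)d)\leq v([F_\lambda:F])+\ell(d_{F_\lambda}-\beta(\lambda))+\ell(\beta(\lambda)-xd_{F_\lambda})\leq k<n.$$
Thus $p$ divides $1-x$, and $(*)$ gives $v(n_\lambda)\geq k$. It follows that $F_\lambda=F$, $\beta(\lambda)=d$ and $v(n_\lambda)=k$.

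Write $G=\prod_iR_{K_i/F}H_i$ with $H_i$ absolutely simple, and put $e_i=[K_i:F]$. The invariant weight $\lambda$ is the sum of the traces of $X$-dominant weights $\mu_i$ of the $H_i$, defined over $K_i$. With $k_i=v(n_{\mu_i})$ we have $k=\sum e_ik_i$ and $d=\sum\cores_{K_i/F}\beta(\mu_i)$. Choose $x_i$ as in $(*)$ for $\mu_i$. Then
$$\ell\Big(\big(1-\sum e_ix_i\big)d\Big)\leq\sum e_i\,\ell(\beta(\mu_i)-x_id_{K_i})\leq k<n,$$
so some $e_ix_i$ is prime to $p$. For this $i$ we have $K_i=F$, and $(*)$ forces $k_i=k$ and $\beta(\mu_i)=x_id$. Hence $d\in T(H_i)$. The corresponding factor $W$ of $X$ satisfies $\ell(d_{F(W)})\leq k$, whence $W\succ Y\succ X\succ W$.
\end{proof}

\textbf{Spinor groups.} In the next two lemmas $p=2$. For quadratic forms the first is due to Laghribi \cite{La}, and the last step in the proof of the second is a weak form of a result of \cite{EKLV}.

\begin{lem}\label{d4}
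An anisotropic group of type ${}^1\!D_4$ remains anisotropic over some $2$-special extension which splits all its Tits classes.
\end{lem}

\begin{proof}
By triality \cite[\S42.A]{KMRT}, the group is the spinor group of an orthogonal involution on each of its three Tits algebras of degree $8$. Apply fact \ref{iso} to these in turn.
\end{proof}

\begin{lem}\label{forms}
Let $q$ be a quadratic form of odd dimension, or of even dimension and trivial discriminant, with Clifford invariant $d$. Suppose that a $\Spin(q)$-homogeneous variety $X$ is equivalent to $Y$. Then $n\leq 2$, the anisotropic part of $q_{F(Y)}$ has dimension at most $2k+2$, and every splitting field of $D$ splits $q$.
\end{lem}

\begin{proof}
We have $X\approx X_m$ for some $m\geq 1$ with $\dim q=2m+2s+\varepsilon$, where $s\geq 0$ and $\varepsilon\in\{1,2\}$. By (R2), $s=k$. With Springer's theorem, this gives the bound on the anisotropic part.

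Over $F\gen{X_{m-1}}$ the index of $D$ is $2^{k+1}$ by (R2), and $X$ is equivalent to a quadric of dimension $2k+\varepsilon$. Parts (i) and (iv) of fact \ref{upper} give $4^k\leq 2k+2$, so $k\leq 1$. Over a splitting field of $D$, the anisotropic part of $q$ therefore has dimension at most $4$. Its Clifford invariant is trivial, so $q$ is split.

Suppose that $n\geq 3$. Adding a one-dimensional form to $q$ if necessary, we obtain a form $q'$ of dimension $2j+8$ with $j\geq 0$, of trivial discriminant and Clifford invariant $d$. It is hyperbolic over all splitting fields of $D$. Over $F\gen{X_j}$, with $X_j$ now attached to $q'$, it is Witt equivalent to a form of dimension $8$. This form is anisotropic, since its Clifford invariant has index $8$ by (R2). This contradicts lemma \ref{d4}.
\end{proof}

\begin{proof}[Proof of theorem \ref{geom}]
Each condition is sufficient. Take $X(p^k;D')$ in case (a), $X_1=\SB(A)$ in case (b), and $X_{\{r\}}$ in case (d). In case (c) take $X_m$ with $\deg A-2m\in\{2k+1,2k+2\}$. Then $Y\succ X_m$ by hypothesis, and $X_m\succ Y$ because the spin weights have $n_\lambda=2^k$.

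For the converse, apply proposition \ref{factor} to the anisotropic kernel. We get an anisotropic absolutely simple factor $H$ with $d\in T(H)$, and an $H$-homogeneous variety $X=X_\Theta\approx Y$. Note that $\Theta\neq\emptyset$ and that $\SB(D)\succ X$. If $\deg D=2$, fact \ref{mpw} shows moreover that some orbit $O\subset\Theta$ has $\beta(\sum_{i\in O}\omega_i)=d$. Since $T(H)\neq 0$, only the following types can occur, and $p=2$ in all but the first two.

\emph{Type ${}^1\!A$.} Here $H=\SL_1(D')$ with $D'$ a division algebra, and $X\approx X(p^{k'};D')$ with $k'<\ell(d')$. We have $d\in\gen{d'}$, and $d'\in\gen{d}$ by symmetry. This is (a). Also $k=\ell(d_{F(X)})=k'$, which recovers De Clercq's theorem.

\emph{Type $E_6$, with $p=3$.} This is excluded by fact \ref{e6}.

\emph{Type $C_r$, $r\geq 2$.} Here $d=a$. By fact \ref{iso}, $X$ has no point over $F\gen{X(2;A)}$. So $k=0$, which is (b).

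\emph{Type $B_r$, $r\geq 3$.} Lemma \ref{forms} gives $n\leq 2$, and (c) if $n=2$. If $n=1$, then $O=\{r\}$ and (d) holds.

\emph{Type $D_r$, $r\geq 4$.} Write $H=\Spin(A,\sigma)$ and $E=F\gen{\SB(A)}$. By fact \ref{iso}, $X$ has no point over $E$, so $\ell(d_E)>k$. In particular $d\notin\gen{a}$. Hence $H$ is of inner type and we may assume that $d=c_+$. Lemma \ref{forms}, applied over $E$, shows that $\ell(d_E)\leq 2$ and that every $2$-special field splitting $a$ and $d$ splits $H$.

If $a\in\gen{d}$, then $a=2d$, and $n=\ell(d_E)\leq 2$ by (R1). When $n=2$, the same lemma gives (c), because $Y\succ\SB(A)$.

If $a\notin\gen{d}$, then $r$ is even and $a,c_+,c_-$ are non-zero. They remain non-zero over $F_1=F\gen{X_{r-4}}$ by fact \ref{mpw}. By lemma \ref{d4}, the Levi component of type $D_4$ of $H_{F_1}$ is isotropic. Thus $r>4$, and $w(\sigma_{F_1})=r-2$, as an odd Witt index would split $a$ and the value $r$ would split $c_+$ or $c_-$. For $X_{r-2}$ we have $n_{\omega_r}=2$, so $\ell(d_{F_1})\leq 1$. On the other hand (R4) gives $\ell(d_{F_1})\geq\min\{n,2\}$. So $n=1$.

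In both cases, if $n=1$ then $O$ is a half-spin vertex, since $d\neq a$. This is (d).

\emph{Type ${}^2\!A_{2r-1}$, $r\geq 2$.} Write $H=\SU(B,\tau)$, where $B$ has center $K$. Then $d=\beta(\omega_r)$, $2d=0$ and $d_K=rb$. Over $F\gen{S_B}$ the variety $X$ has no point, by fact \ref{iso}, while $d$ has index at most $2$. So $k=0$, and $r\in\Theta$ by fact \ref{mpw}. To obtain (d) it remains to see that $n=1$. This is clear if $b=0$, so let $b\neq 0$.

Suppose that $r$ is even and put $F_1=F\gen{X_{r-2}}$. By fact \ref{mpw}, $d$ remains non-zero over $F_1$, and $b$ remains non-zero over $K\otimes_FF_1$. So none of the vertices $r-1,r,r+1$ is distinguished over $F_1$. They span an anisotropic group of type ${}^2\!A_3={}^2\!D_3$, which is the spinor group of an involution on an algebra of degree $6$ and class $d$. By fact \ref{iso} it stays anisotropic over $F_1\gen{\SB(D)}$, contrary to $r\in\Theta$.

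So $r$ is odd. Then $b$ has index $2$ and $d_K=b$, so that $n\leq 2$. Suppose that $n=2$. Then $B$ is the centralizer of a copy of $K$ in $M_r(D)$, and $\tau$ extends to an orthogonal involution $\sigma$ of $M_r(D)$ by \cite[4.14]{KMRT}. Over $F\gen{\SB(D)}$ the involution $\tau$ is hyperbolic, hence so is $\sigma$. By fact \ref{iso}, $w(\sigma)=2r$. This is absurd, as $2r$ is not a multiple of $\ind D=4$.

\emph{Type $E_7$.} Here $d=\beta(\omega_7)$ and $n\leq 3$. By \cite{Ti1}, a non-empty set of distinguished vertices is $\{1\}$ or meets $\{6,7\}$, and it contains $7$ if it contains $2$ or $5$. If $n=1$, then $O$ is one of the vertices $2,5,7$, and (d) follows.

Suppose that $n\geq 2$ and put $F_1=F\gen{X_{\{1\}}}$. Then $\ell(d_{F_1})=2$ by (R3). If $6$ or $7$ is distinguished over a field, fact \ref{mpw} applied to $\omega_7$ shows that $d$ has index at most $2$ there. So $1$ is the only distinguished vertex over $F_1$, and the anisotropic kernel is the spinor group of an involution on an algebra of degree $12$ and class $d$. By fact \ref{iso} it stays anisotropic over $F_1\gen{\SB(D)}$. Therefore $\Theta=\{1\}$, $k=2$ and $n=3$. By fact \ref{upper}, $M(X)_{F_1}$ has the summand $\FF_2[16]$. But $H_{F_1}$ has relative rank one, so by fact \ref{tate} the only Tate summands have shifts $0$ and $\dim X=33$. This is a contradiction.
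\end{proof}

\section{Consequences on motives}

The field $F$ is again arbitrary, and $F'$ is a $p$-special closure of $F$.

\begin{notation}
For a semisimple group $G$, let $\XX_G$ be the set of isomorphism classes of shifts of indecomposable summands of the motives of $G$-homogeneous varieties. For $G=\prod\PGL_1(A_i)$ we write $\XX_{A_1,\dots,A_s}$.
\end{notation}

Let $D_i$ be the division algebra representing the $p$-primary part of $a_i$. Then $\XX_{A_1,\dots,A_s}$ consists of the shifts of the motives $U(\prod X(p^{k_i};D_i))$ with $p^{k_i}\leq\deg D_i$ \cite{Kup,DC2}.

\begin{prop}\label{descent}
Let $Y=X(p^k;D)$. The following assertions are equivalent:
\begin{enumerate}
\item[(i)] $M_{k,D}\in\XX_G$;
\item[(ii)] some $G$-homogeneous variety is equivalent to $Y$;
\item[(iii)] some $G_{F'}$-homogeneous variety is equivalent to $Y_{F'}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fact \ref{upper} gives (ii)$\Rightarrow$(i). Assume (i). The summand $U(Y_{F'})$ of $(M_{k,D})_{F'}$ acquires a Tate summand over $F'(Y)$. By lemma \ref{summand} it is a shift of $U(W)$ for some $G_{F'}$-homogeneous $W$. The shift is zero because both motives start in degree $0$, and (iii) follows.

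Assume (iii). By proposition \ref{factor}, we may take the variety to be homogeneous under an absolutely simple factor of $G_{F'}$ having $d$ among its Tits classes. This factor is $H_{F'}$, where $R_{K/F}H$ is a factor of $G$ and $K\subset F'$. Taking the corestriction from a finite subextension of $F'/K$, we find that $0\neq d_K\in T(H)$. So the $*$-action of $H$ fixes an element of order $p$ in the weight lattice modulo the roots. An involution of a connected diagram inverts the elements of odd order of this quotient, and triality fixes no non-zero element. Hence the image of the $*$-action is a $p$-group, and it is the same over $K$ and over $F'$. Our variety thus comes from an $H$-homogeneous variety $X\approx Y_K$.

For any $p$-special $L/F$, the algebra $K\otimes_FL$ is a product of $p$-special fields, one of which is $L$. Therefore $R_{K/F}X$ has an $L$-point if and only if $Y$ has one. This proves (ii).
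\end{proof}

\textbf{The groups in which $M_{k,D}$ occurs.} Combining proposition \ref{descent} with theorem \ref{geom}, we obtain our first main result.

\begin{thm}\label{main}
Let $G$ be any semisimple group over $F$. Then $M_{k,D}\in\XX_G$ if and only if the anisotropic kernel of $G_{F'}$ has an absolutely simple factor satisfying one of the conditions {\rm (a)--(d)} of theorem \ref{geom} for $D_{F'}$. If $\deg D\neq 2,4$, only {\rm (a)} and {\rm (b)} occur.
\end{thm}

\begin{thm}[Motivic dichotomy for semisimple groups]\label{dicho}
Let $G$ be a semisimple group and $A$ a central simple algebra over $F$, and let $D$ be the division algebra representing the $p$-primary part of $a$. One of the following holds:
\begin{enumerate}
\item[(i)] $\XX_A\cap\XX_G$ consists of the Tate motives;
\item[(ii)] $\XX_A\subset\XX_G$;
\item[(iii)] $D$ has exponent $2$ or degree $4$, and $\XX_A\cap\XX_G$ consists of the Tate motives and the shifts of $M_{0,D}$.
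\end{enumerate}
\end{thm}

\begin{proof}
Suppose that some $M_{k,D}$ lies in $\XX_G$, and take $k$ maximal. Condition (a) does not involve $k$, so it gives (ii). Under (b) or (d) we have $k=0$ and $2d=0$, which gives (iii). So does (c) with $k=0$. Finally (c) for $k=1$ implies (c) for $k=0$, because the anisotropic part over $F(\SB(D))$ has dimension at most $4$ and trivial Clifford invariant. As $\deg D=4$, this gives (ii).
\end{proof}

\begin{cor}
Suppose that no $D_i$ has degree $1$, $2$ or $4$. Then $\XX_{A_1,\dots,A_s}\subset\XX_G$ if and only if, for each $i$, the anisotropic kernel of $G_{F'}$ has a factor $\SL_1(D_i')$ with $\gen{d'_i}=\gen{d_i}$ in $\Br(F')$.
\end{cor}

\begin{proof}
For necessity apply theorem \ref{main} to $M_{0,D_i}$ if $p$ is odd, and to $M_{1,D_i}$ if $p=2$. Sufficiency follows from proposition \ref{descent}, since $X_\Theta\times X_{\Theta'}\approx X_{\Theta\cup\Theta'}$.
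\end{proof}

\textbf{Sharpness.} None of the exceptional cases can be removed.

\begin{ex}
If $D$ has exponent $2$ and degree at least $4$, it carries a symplectic involution $\sigma$. By theorem \ref{main}, only alternative (iii) holds for $\Sp(D,\sigma)$.

Now let $D$ be any division algebra of degree $4$. Over $F(x,y)$, let $(A,\sigma)$ be the tensor product of $\lambda^2D$, with its canonical involution \cite[\S15.D]{KMRT}, and of the algebra with involution adjoint to $\gen{1,x,y}$. Then $a=2d$, and $q_\sigma=\gamma\otimes\gen{1,x,y}$ for an anisotropic Albert form $\gamma$ of $D$. This form is anisotropic, with trivial discriminant and Clifford invariant $d$, so $d\in\{c_+,c_-\}$. The anisotropic part of $\sigma$ has dimension $0$ over the function field of $\SB(D)$, and $12$ over that of $X(2;D)$. So (c) holds for $k=0$ and fails for $k=1$, and again only (iii) holds.
\end{ex}

\begin{ex}
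Let $F=\mathbb{R}$ and let $D$ be Hamilton's quaternions. For a compact group $H$, the principal homomorphism $\SU_2\to H$ maps the conic $\SB(D)$ to the variety of Borel subgroups of $H$. For $\SU_6$, $\Spin_{11}$, $\Spin_{12}$ and $E_7$, the representation of highest weight $\omega_r$ is quaternionic. So the four types in (d) all occur.
\end{ex}

\section{Upper motives of classical groups}

In this section $p=2$ and $F$ is $2$-special. Let $G$ and $G'$ be anisotropic absolutely simple groups, and let $X$ and $X'$ be homogeneous varieties of positive dimension under them. The type of $G'$ is arbitrary. The group $G$ is attached to an algebra with involution $(A,\sigma)$ of degree $2r$, with $a\neq 0$, and $X$ is the variety of flags of dimensions $m_1<\dots<m_t=m$. If $\sigma$ is symplectic we assume that all the $m_i$ are even; otherwise $X\approx\SB(A)$, and theorem \ref{geom} applies.

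\begin{notation}
Put $E=F(S_A)$. Let $\varepsilon=1$ if $\sigma$ is orthogonal and $\varepsilon=2$ otherwise. We denote by $Q(X)$ a connected component of the $E$-variety of totally isotropic subspaces of dimension $\varepsilon m$ of $q_\sigma$. Thus $X_E\approx Q(X)$.
\end{notation}

\begin{thm}\label{classical}
If $G$ is symplectic or unitary, assume that $\ind A\geq 8$. If $G$ is orthogonal, assume that $\ind A\geq 16$ and, in case $m>r-8$, that neither $c_+$ nor $c_-$ has index $2$ or $4$. Then $U(X)\simeq U(X')$ if and only if the following three conditions hold:
\begin{enumerate}
\item[(i)] $G'$ is of the same kind as $G$, attached to some $(A',\sigma')$ with the same center as $A$, and $\gen{a'}=\gen{a}$;
\item[(ii)] $\ind A_{F(X)}=\ind A'_{F(X')}$ and $\Br(F(X)/F)=\Br(F(X')/F)$;
\item[(iii)] $Q(X)$ and $Q(X')$ are stably birational over $E$.
\end{enumerate}
\end{thm}

The invariants in (ii) are computed by fact \ref{mpw}, and the first plays the role of $p^k$ in De Clercq's theorem. The main point is the necessity of (i). To prove it we find some $M_{j,D}$ inside $U(X)$ over a suitable extension, and apply theorem \ref{main} to $G'$ over that extension.

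\textbf{Finding the algebra in the motive.} For a $2$-special extension $L/F$ and $d\in\Br(L)$, we say that $U(X)_L$ \emph{involves $d$} if it has a shift of some $M_{j,D}$ as a summand, where $D$ is the division algebra of class $d$.

\begin{lem}\label{delta}
There are an integer $\delta$ and an orthogonal Grassmannian $Z$ of $q_\sigma$, possibly a point, such that $Q(X)\succ Z$ and $U(X)$ has the summand $\FF_2[\delta]$ over every extension of $E(Z)$ where $X$ has a point. Moreover, either $\delta$ is odd, or $\sigma$ is orthogonal, $\delta=2r-2m>0$ and $w(\sigma_{F\gen{X}})=m$.
\end{lem}

\begin{proof}
The form $q_\sigma$ is anisotropic by fact \ref{iso}. Let $u$ be the largest Witt index smaller than $\varepsilon m$ that it acquires over an extension of $E$. Let $Z$ be its variety of totally isotropic subspaces of dimension $u$, and $\varphi$ its anisotropic part over $E(Z)$. The dimension $\dim q_\sigma-2u$ of $\varphi$ is even. It is at least $4$, because $q_\sigma$ has trivial discriminant when $m=r$. By the choice of $u$, the quadric of $\varphi$ is equivalent to $X_{E(Z)}$. Fact \ref{quadric} now gives the first assertion, with $\delta=\dim\varphi-i-1$, where $i$ is the first Witt index of $\varphi$.

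If $i$ is even, $\delta$ is odd. This is always so in the symplectic and unitary cases, where the trace form has even Witt index over every extension. If $i$ is odd, then $i=1$ by fact \ref{quadric}, so $u+1=m$ and $\delta=2r-2m>0$. In this case $X$ has a point over a $2$-special closure of $E(Z)(\varphi)$, where the Witt index is exactly $m$. Hence $w(\sigma_{F\gen{X}})=m$.
\end{proof}

\begin{prop}\label{involve}
{\rm (i)} If $G$ is unitary, then $U(X)_K$ involves $a$.

{\rm (ii)} Let $G$ be orthogonal or symplectic, let $e\in\{4,8\}$ divide $r$, and let $\tilde m$ be the least multiple of $e$ with $\tilde m\geq m$. Put $L=F\gen{X_{\tilde m}}$; if $G$ is orthogonal and $\tilde m=r$, let instead $L$ be either of the fields $L_\pm=F_\sigma\gen{X_r^\pm}$. If $e$ divides $\ind A_L$, then $U(X)_L$ involves $a_L$.
\end{prop}

\begin{proof}
(i) The group $G_K$ is linear, and its relative roots have multiplicity $(\ind A)^2$. So the Tate summands of $U(X)_K$ have even shifts, by fact \ref{tate}. Since $\delta$ is odd, $U(X)_K$ has a non-Tate indecomposable summand, which is a shift of some $M_{j,D}$ with $d=a$.

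(ii) Let $D$ be the division algebra of class $a_L$, of degree $N$. The anisotropic kernel of $G_L$ is the product of copies of $\SL_1(D)$ and of the group $H_0$ of the anisotropic part of $\sigma_L$. A $G_L$-homogeneous variety without a point, whose type avoids the diagram of $H_0$, is therefore equivalent to some $X(2^j;D)$ with $2^j<N$. As $w(\sigma_L)\geq m$, this settles the case where $X(L)=\emptyset$.

If $X(L)\neq\emptyset$, all the $m_i$ are multiples of $e$. Then $m=\tilde m$ and $X$ is equivalent to the variety defining $L$. (For $m=r$, note that $X_r^+$ and $X_r^-$ cannot both have points while $a_L\neq 0$.) So we may assume that $X$ is this variety and $L=F\gen{X}$.

The relative roots of $G_L$ have multiplicities among $N^2$, $N(N\pm1)/2$ and $N(2r-2w(\sigma_L))$. These are even, as $4$ divides $N$. Hence $M(X)_L$ has no Tate summand of odd shift. In the second alternative of lemma \ref{delta}, the simple relative root attached to $X$ has multiplicity $N(2r-2m)>\delta>0$. In both alternatives, fact \ref{tate} shows that $\FF_2[\delta]$ is not a summand of $M(X)_L$.

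It is however a summand of $U(X)$ over the regular extension $\Omega=L(S_A)(Z)$ of $L$. So some non-Tate indecomposable summand of $U(X)_L$ acquires a Tate summand over $\Omega$. By lemma \ref{summand} it is a shift of $U(W)$, where $W$ is $G_L$-homogeneous, has no $L$-point and is isotropic over $\Omega$. The extension $\Omega/L(S_A)$ is purely transcendental, because $Z$ has a point over $L(S_A)$. By fact \ref{iso}, $H_0$ thus remains anisotropic over a $2$-special closure of $\Omega$. The type of $W$ avoids the diagram of $H_0$, and so $U(W)\simeq M_{j,D}$ for some $j$.
\end{proof}

\textbf{Passing to the second group.}

\begin{lem}\label{transfer}
Suppose that $X\approx X'$ and that $U(X)_L$ involves $d$. Then $d\in T(G'_L)$, and some $G'_L$-homogeneous variety is equivalent to $\SB(D)$. If $\ell(d)\geq 3$, then $G'_L$ is linear, symplectic or orthogonal, and the class of its algebra generates $\gen{d}$.
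\end{lem}

\begin{proof}
Some $M_{j,D}$ lies in $\mathfrak{X}^2_{G'_L}$, hence so does $M_{0,D}$ by theorem \ref{dicho}. Propositions \ref{descent} and \ref{factor} give the first two claims. If $\ell(d)\geq 3$, the anisotropic kernel of $G'_L$ has a factor as in (a) or (b), of type ${}^1\!A_s$ with $s\geq 7$ or $C_s$ with $s\geq 4$. By the tables of \cite{Ti1}, such a factor occurs only in linear, symplectic and orthogonal groups, and its algebra is then Brauer equivalent to the algebra of the group or to its opposite.
\end{proof}

\begin{lem}\label{titsclass}
Suppose that $X\approx X'$ and that $G$ is orthogonal with $\ell(a)\geq 3$. If $m=r$, assume that $X$ lies over $X_r^+$ and that $\ell(c_-)\geq 2$. Then $a\in T(G')$.
\end{lem}

\begin{proof}
Note that $4$ divides $r$ and that $\Br(F(X)/F)=\Br(F(X')/F)\subset T(G')$. If some $m_i$ is odd, $a$ lies in this kernel. So let all the $m_i$ be even.

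If $m\neq r-2$, apply proposition \ref{involve} with $e=4$, taking $L=L_+$ if $m=r$. Its hypothesis holds by (R4) or (R5). Lemma \ref{transfer} gives $a\in T(G')+\Br(L/F)$, and $\Br(L/F)\subset\Br(F(X)/F)$.

Let $m=r-2$. Then $\Br(F_1(X)/F_1)=0$ for every extension $F_1/F$, and $\ell(a_{F(X)})=1$. By fact \ref{mpw}, some $X'$-dominant weight $\lambda$ of $G'$ satisfies
$$1=v([F_\lambda:F])+v(n_\lambda)+\ell(a_{F_\lambda}-\beta(\lambda)).$$
If $n_\lambda$ were odd, $\beta(\lambda)$ would be split by $F_\lambda(X')$, hence zero, and we would get $\ell(a)\leq 1$. So $v(n_\lambda)=1$, $F_\lambda=F$ and $a=\beta(\lambda)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{classical}]
Assume (i)--(iii) and put $L=F\gen{X}$. By (i) and (ii), $\ind A'_L=\ind A'_{F(X')}$ divides all the dimensions $m'_i$ of the flags of $X'$. By (iii), $Q(X')$ has a point over $L(S_A)$, so $w(\sigma'_L)\geq m'$ by fact \ref{iso}. Hence isotropic flags of the required dimensions exist over $L$. In the orthogonal case with $m'=r'$ we must also check the component, say $+$. By (ii), $L$ splits $c'_+$. If the other component has an $L$-point, then $L$ splits $c'_-$, hence $a'$, and both components have $L$-points. So $X\succ X'$. By symmetry $X\approx X'$, and $U(X)\simeq U(X')$.

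Conversely assume that $X\approx X'$. Once (i) is known, (ii) is clear. So is (iii): by Springer's theorem, each of $Q(X)$ and $Q(X')$ has a point over the function field of the other, and is therefore rational over it. We prove (i) for each kind in turn.

\emph{$G$ symplectic.} Apply proposition \ref{involve} with $e=4$, which (R3) allows. By lemma \ref{transfer}, there is a $G'$-homogeneous variety $W$ with $W_L\approx\SB(A)_L$; it is defined over $F$ because the $*$-action has the same image over $F$ and $L$. Since $\SB(A)\succ X_{\tilde m}$, we have $\SB(A)\succ W$. By fact \ref{mpw}, the map $\Br(F)\to\Br(L)$ is injective and sends $\Br(F(W)/F)$ onto $\Br(L(W)/L)$. So $W\succ\SB(A)$ as well. By theorem \ref{geom}, $G'$ is linear or symplectic, with $\gen{a'}=\gen{a}$. If it were linear, $X$ would be equivalent to some $X(2^k;A')$, and theorem \ref{geom} applied to $G$ would give $k=0$. This is impossible, as $\Br(F(X)/F)=0$.

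\emph{$G$ unitary.} By proposition \ref{involve} and lemma \ref{transfer}, $G'_K$ is linear, symplectic or orthogonal, and the class of its algebra generates $\gen{a}$. If $G'$ is unitary, its center is therefore $K$ and (i) holds. Otherwise $G'$ is attached to a central simple $F$-algebra $A'$ with $\gen{a'_K}=\gen{a}$, so $\ell(a')\geq 3$. By theorem \ref{geom}, $X$ is not equivalent to a generalized Severi-Brauer variety of $A'$. Together with the symplectic case applied to $G'$, this shows that $G'$ is orthogonal.

Then $2a=0$. As $r$ is even, $K$ splits $T(G)$, whose elements thus have index at most $2$. If $m'=r'$, with component $+$, then $c'_+\in T(G)$, so $\ell(c'_-)\geq 2$. Lemma \ref{titsclass} now applies with the two groups exchanged. It gives $a'\in T(G)$, a contradiction.

\emph{$G$ orthogonal and $m\leq r-8$.} Here $8$ divides $r$. Apply proposition \ref{involve} with $e=8$, which (R4) allows. The map $\Br(F)\to\Br(L)$ is injective, so by lemma \ref{transfer} the group $G'$ is linear, symplectic or orthogonal with $a'=a$. In the first two cases $F(\SB(A))$ splits $G'$, whereas $X$ has no point over $F\gen{\SB(A)}$ by fact \ref{iso}. So $G'$ is orthogonal.

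\emph{$G$ orthogonal and $m>r-8$.} We have $\ell(a_{F_\sigma})\geq 3$ and $c_+\neq c_-$. If one of these classes vanishes, say $c_+$, then $F_\sigma=F$, and by (R5) the previous argument works with $L=L_+$. So let $\ell(c_\pm)\geq 3$. By (R5), proposition \ref{involve} applies with $e=8$ to both $L_+$ and $L_-$. By lemma \ref{transfer}, $G'_{F_\sigma}$ is linear, symplectic or orthogonal, and the class of its algebra differs from $a_{F_\sigma}$ by an element of $\gen{c_+}\cap\gen{c_-}=0$.

We make the following observation. Let $L'/F_\sigma$ be a $2$-special extension with $\ell(a_{L'})\geq 3$ and $\Br(L'/F_\sigma)=0$. Then $X$ has no point over $L'\gen{\SB(A)}$. Otherwise fact \ref{iso} would give $w(\sigma_{L'})\geq m>r-8$. Being a multiple of $8$, this Witt index would be $r$, and $L'$ would split $c_+$ or $c_-$.

Taking $L'=F_\sigma$, we see as before that $G'$ is orthogonal, with $a'_{F_\sigma}=a_{F_\sigma}$. Suppose that $a'\neq a$. Then $F_\sigma\neq F$, so $m<r$, and $a\in T(G')$ by lemma \ref{titsclass}. Hence $G'$ is of inner type and, say, $a=c'_+$. Since $4$ divides $r'$, we have $c'_-=a+a'$, and this class is split by $F_\sigma$.

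The variety $X$, and with it $X'$, has a point over $L_+\gen{\SB(A)}$. By fact \ref{iso}, the integer $w'=w(\sigma'_{L_+})$ is at least $m'$, and it is a multiple of $8$. Let $L'=F_\sigma\gen{X'_{w'}}$, where we take the component $-$ if $w'=r'$. Then $\Br(L'/F_\sigma)=0$ by fact \ref{mpw}, and $\ell(a_{L'})\geq 3$ by (R4) or (R5) applied to $\sigma'$. But $X'$, and with it $X$, has a point over $L'\gen{\SB(A)}$. This contradicts the observation, so $a'=a$.
\end{proof}

\textbf{Some counterexamples.} The first example shows that the three bounds on the index in theorem \ref{classical} are optimal. The second shows that Clifford components of index $2$ must be excluded, however large $\ind A$ is. We do not know whether index $4$ must be excluded too.

\begin{ex}
Let $F$ be a $2$-special closure of $\mathbb{C}(x_1,\dots,x_6,y)$, and let $q$ be one of
$$\gen{1,x_1,\dots,x_4},\qquad\gen{1,x_1,\dots,x_5},\qquad\gen{1,x_1,\dots,x_6,x_1\cdots x_6}.$$
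Through its even Clifford algebra, $G=\Spin(q)$ is respectively symplectic of index $4$, unitary of index $4$, or orthogonal of index $8$ with Clifford components of indexes $1$ and $8$. Let $X$ be the quadric of $q$, which is $X_2$ in the symplectic description. The Pfister form $\pi=\bigotimes_{i=1}^6\gen{1,x_i}$ contains $q$, and $q'=q\perp y\pi$ is anisotropic. Let $G'=\Spin(q')$ and $X'=X_{33}$.

If $q$ is isotropic over a field, then $\pi$ is hyperbolic and $X'$ has a point. If $X'$ has a point, the anisotropic part of $\pi$ has dimension at most $2\dim q-2<64$, so $\pi$ is hyperbolic and $q$ is isotropic. Hence $U(X)\simeq U(X')$. Yet $G'$ is orthogonal of rank at least $34$, with split algebra.
\end{ex}

\begin{ex}
Let $(B,\rho)$ be a division algebra of degree $2^s\geq 8$ over a field $F_0$, with an orthogonal involution of non-trivial discriminant $x$. Let $F$ be a $2$-special closure of $F_0(y,z)$. Endow the quaternion algebras $(y,z)$ and $(y,xz)$ with orthogonal involutions of discriminant $y$, and let $(A,\sigma)$ and $(A',\sigma')$ be their tensor products with $(B,\rho)$. These are division algebras of degree $2^{s+1}$, and $a-a'=(x,y)\neq 0$.

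By Tao's formula for the Clifford algebra of a tensor product \cite{Tao}, both involutions have a Clifford component of class $(x,y)$. So a field which splits one of the two spinor groups splits $(x,y)$. Over such a field the two quaternion algebras with involution are isomorphic \cite[7.4]{KMRT}, and the other group is split too. The two varieties of Borel subgroups therefore have isomorphic upper motives, although $\gen{a}\neq\gen{a'}$.
\end{ex}

\end{document}
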